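\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arccot}{arccot}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\i{\mathrm{i}}
\def\k{\kappa}
\def\ep{\varepsilon}
\def\vt{\vartheta}
\def\wt{\widetilde}
\def\I{\mathcal I}
\def\Nu{\mathcal N}
\def\LL{\mathcal L}
\def\DD{\mathcal D}

\begin{document}
\title{Uniqueness and non-uniqueness of optimal structures for quasi-normal eigenvalues of 1-D wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a one-side open 1-D cavity whose structure $B$ satisfies $0<b_1\le B\le b_2$, and minimize the decay rate of a resonance of prescribed frequency. Karabash proved that optimal structures are step functions with values $b_1$, $b_2$, and asked whether they are unique. We answer this question for all $0<b_1<b_2$. Every frequency has finitely many optimal structures, and uniqueness fails on an infinite set of frequencies without finite accumulation points. Unless $(b_1,b_2)$ lies on one explicit curve in the region $b_1<1<b_2$, the large exceptional frequencies form an asymptotically arithmetic sequence, and each of them has exactly two optimal structures. Near that curve three optimal structures can coexist. The uniqueness proof rests on the Ax--Schanuel theorem.
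\end{abstract}

\noindent MSC-classes: 49R05, 78M50, 35B34, 47J10, 12H05

\section{Introduction}

An open optical cavity loses energy by radiation, and the rate of this loss is measured by the imaginary parts of its resonances. The design of layered cavities with small loss leads to spectral optimization for the problem
\begin{equation}\label{e ep}
y''+\k^2B(x)y=0\quad(0<x<1),\qquad y'(0)=0,\qquad y(1)=\i y'(1)/\k .
\end{equation}
The \emph{structure} $B$ runs through the family
\[
Ad=\{B\in L^\infty_\R(0,1): b_1\le B\le b_2\ \text{a.e.}\},\qquad 0<b_1<b_2 .
\]
A number $\k=\alpha+\i\beta\ne0$ for which (\ref{e ep}) has a nonzero solution (a \emph{mode}) is a \emph{quasi-eigenvalue} of $B$. The set $K(B)$ of quasi-eigenvalues is a discrete subset of $\C_+$, symmetric with respect to $\i\R$. The \emph{minimal decay rate} for the frequency $\alpha$ is
\[
\I(\alpha)=\inf\{\beta:\ \alpha+\i\beta\in K(B)\text{ for some }B\in Ad\},
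\]
and $B\in Ad$ is \emph{optimal} for $\alpha$ if $\alpha+\i\I(\alpha)\in K(B)$.

This formulation is due to Karabash \cite{K13}. He proved that optimal structures exist whenever $\I(\alpha)<\infty$, that they are step functions with values $b_1,b_2$, and that their switch points are governed by a nonlinear eigenvalue problem. He also proved uniqueness for $\alpha=0$, and left open whether a frequency $\alpha\neq0$ can have two different optimal structures.

Later work extended the necessary conditions. Osting and Weinstein \cite{OW13} treated two-side open and multidimensional cavities and compared optimizers with Bragg structures. Karabash, Logachova and Verbytskyi \cite{KLV17} studied the nonlinear spectrum and found two optimal structures for the frequency $0$ in a two-side open setting. Karabash, Koch and Verbytskyi \cite{KKV20} related the problem to minimum-time control. They list uniqueness among the open questions, and give numerical evidence against it for two-side open cavities. For point interactions in $\R^3$, non-unique optimizers were found in \cite{AK17}. To our knowledge, for (\ref{e ep}) with $\alpha\ne0$ neither uniqueness on a frequency interval, nor an example of non-uniqueness, nor finiteness of the set of optimizers has been established.

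The main results are stated in Section \ref{s main}. They show that \emph{the optimal structure is unique except on an infinite discrete set of frequencies}, and describe this set at high frequencies. Section \ref{s layers} collects the identities satisfied by the layers. In Section \ref{s uniq} we prove that two different analytic families of solutions of the nonlinear problem cannot trace the same curve in the $\k$-plane. No symmetry or convexity is used for this; the tool is Ax's theorem on functional transcendence \cite{Ax}. In Section \ref{s high} we find all optimal structures for large $\alpha$.

\textbf{Notation.} We put $n_1=\sqrt{b_1}$, $n_2=\sqrt{b_2}$, and $\C_+=\{\im z>0\}$. The function $\arccot$ takes values in $(0,\pi)$. Structures equal a.e. are identified. We write $f\asymp g$ if $f/g$ lies between two positive constants. By symmetry it suffices to consider $\alpha>0$.

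\section{Extremal structures and main results}\label{s main}

\begin{defn}
Let $\re\k>0$, $\im \k>0$. A structure $B$ is \emph{extremal} for $\k$ if (\ref{e ep}) has a mode $y$ such that, almost everywhere,
\begin{equation}\label{e sw}
B=b_2\ \text{ where }\im y^2>0,\qquad B=b_1\ \text{ where }\im y^2\le0 .
\end{equation}
\end{defn}

We use the following result of \cite{K13} (Theorems 2.4, 2.6 and 5.2 of the arXiv version): \emph{if $\alpha>0$ and $\I(\alpha)<\infty$, then optimal structures exist, and each of them is extremal for $\alpha+\i\I(\alpha)$.}

Let $\Nu$ be the set of frequencies $\alpha>0$ that have more than one optimal structure.

\begin{thm}\label{t uniq}
Let $0<b_1<b_2$ and $A>0$.
\begin{itemize}
\item[(i)] Every $\k$ has finitely many extremal structures. Only finitely many $\k$ in the strip $0<\re\k\le A$ have more than one.
\item[(ii)] Every frequency has finitely many optimal structures, and $\Nu\cap(0,A]$ is finite.
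\item[(iii)] The interval $(0,A]$ splits into finitely many points and open intervals. On each of these intervals either $\I\equiv\infty$, or the optimal structure is unique, the number of its switch points is constant, and both $\I$ and the switch points are real-analytic in $\alpha$.
\end{itemize}
\end{thm}

To describe $\Nu$ at high frequencies, put for $h\in\R$
\begin{gather*}
w_1(h)=\frac{\arccot(h/n_1)}{n_1},\qquad w_2(h)=\frac{\arccot(-h/n_2)}{n_2},\\
L=w_1+w_2,\qquad g(h)=\log\frac{b_2+h^2}{b_1+h^2}.
\end{gather*}
Then $L'<0$ and $g'=2hL'$. Hence $(g-2hL)'=-2L$, and the equation $g(h)=2hL(h)$ has a unique root $h_*$, which is positive. Let $L_*=L(h_*)$.

Let $B_*$ be the $L_*$-periodic function equal to $b_1$ on $(0,w_1(h_*))$ and to $b_2$ on $(w_1(h_*),L_*)$. Let $U''=-B_*U$, $U(0)=1$, $U'(0)=-h_*$, and
\[
R(x)=e^{2h_*x}\bigl(U(x)^2+U'(x)^2\bigr).
\]
We shall see that $R$ is $L_*$-periodic and has one or two points of global minimum per period. We call the pair $(b_1,b_2)$ \emph{balanced} if it has two.

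\begin{thm}\label{t high}
Let $0<b_1<b_2$. There are constants $\alpha_0,C,C_*>0$ with the following properties.
\begin{itemize}
\item[(i)] Every subinterval of $[\alpha_0,\infty)$ of length $C$ meets $\Nu$. Each $\alpha\ge\alpha_0$ has between one and four optimal structures, each with $2\alpha/L_*+O(1)$ switch points, and
\[
\I(\alpha)=C_*\,\alpha\, e^{-2h_*\alpha}\bigl(1+O(1/\alpha)\bigr).
\]
\item[(ii)] If $(b_1,b_2)$ is not balanced, then $\Nu\cap[\alpha_0,\infty)=\{\alpha_k\}_{k\ge k_0}$, where
\[
\alpha_k=kL_*+c_*+O(1/k)
\]
with a constant $c_*$. There is $\iota\in\{1,2\}$ such that the unique optimal structure for $\alpha\in(\alpha_{k-1},\alpha_k)$ has $2k+\iota$ switch points. The frequency $\alpha_k$ has exactly two optimal structures, with $2k+\iota$ and $2k+2+\iota$ switch points.
\item[(iii)] For each value of $b_2/b_1$ exactly one pair is balanced, and it satisfies $b_1<1<b_2$. Arbitrarily close to it there are pairs for which some frequency has at least three optimal structures.
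\end{itemize}
\end{thm}

\begin{rem}
Statement (ii) covers the optical case $b_1\ge1$. The formula for $\I$ is an intermediate step in locating $\Nu$. We do not treat the massless case $b_1=0$, which is allowed in \cite{K13}. For the finitely many points of $\Nu$ below $\alpha_0$ we prove that the number of optimal structures is finite, but give no explicit bound.
\end{rem}

\section{Layers of extremal structures}\label{s layers}

Let $B$ be extremal for $\k=\alpha+\i\beta$, with mode $y$. Put $z=-y'/\k$ and $u=z/y$. Then
\begin{equation}\label{e sys}
y'=-\k z,\qquad z'=\k By,\qquad u(0)=0,\qquad u(1)=\i ,
\end{equation}
and
\begin{equation}\label{e flux}
\bigl(\im z\bar y\bigr)'=\beta(B|y|^2+|z|^2),\qquad \bigl(\im y'\bar y\bigr)'=-2\alpha\beta B|y|^2 .
\end{equation}
So $y$ has no zeros, $\im u>0$ on $(0,1]$, and $\arg y$ strictly decreases (cf. \cite{K13,OW13}). Thus $B$ switches from $b_2$ to $b_1$ when $y^2>0$, and from $b_1$ to $b_2$ when $y^2<0$. Solving layer by layer, we see that
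\begin{equation}\label{e det}
B\text{ is determined by }\k\text{ and }\omega:=\arg y^2(0).
\end{equation}

Let $0=x_0<x_1<\dots<x_{N+1}=1$, where $x_1,\dots,x_N$ are the switch points. The $j$-th \emph{layer} $(x_j,x_{j+1})$, $0\le j\le N$, has width $\ell_j$, and $B=B_j=\nu_j^2$ on it, with $\nu_j>0$. Write $y_j=y(x_j)$ and $u_j=u(x_j)$. On this layer
\begin{equation}\label{e exp}
(\nu_jy\pm\i z)'=\pm\i\k\nu_j(\nu_jy\pm\i z),
\end{equation}
so $E_j=y^2(B_j+u^2)$ is constant there. We have
\begin{equation}\label{e E}
\begin{gathered}
E_0=B_0y_0^2,\qquad E_N=(B_N-1)y_{N+1}^2,\\
E_j-E_{j-1}=(B_j-B_{j-1})y_j^2<0\qquad(1\le j\le N).
\end{gathered}
\end{equation}
Hence $H=\im E_j$ does not depend on $j$. Up to normalization, $H$ is the Hamiltonian of \cite{KKV20}. As there, we call the extremal \emph{normal} if $H\ne0$ and \emph{abnormal} if $H=0$. The link between abnormal extremals and quarter-wave stacks in the next lemma also goes back to \cite{KKV20}.

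\begin{lem}\label{l basic}
\begin{itemize}
\item[(i)] $\alpha\nu_j\ell_j<3\pi/2$, and $N\le C(1+\alpha)$ with $C=C(b_1,b_2)$.
\item[(ii)] Let $H=0$ and $N\ge1$. If $B_N\ne1$, then $B$ is determined by $N$ and $B_0$. If $B_N=1$, then $y_0^2>0$, and $\k x_N$ lies in a discrete set determined by $N$ and $B_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (\ref{e exp}), $\arg y+\arg(\nu_j-\i u)$ decreases by $\alpha\nu_j\ell_j$ across the $j$-th layer. Here $\re(\nu_j-\i u)>0$, while $\arg y$ decreases by at most $\pi/2$, and by exactly $\pi/2$ if $0<j<N$. This gives the first bound.

The quotient $(n_1-\i u)/(n_2-\i u)$ lies in the disc with diameter $[n_1/n_2,1]$. So $\arg(\nu_j-\i u)$ jumps at each switch point by at most some $\theta_0<\pi/2$. It vanishes at $x=0$ and $x=1$. Summing over the layers gives $(N-1)\pi/2\le n_2\alpha+N\theta_0$.

(ii) By (\ref{e E}), $y^2$ and $u^2$ are real at $x_0,\dots,x_N$, and also at $x_{N+1}$ if $B_N\ne1$. At these points $u\in\i[0,\infty)$. Therefore $\alpha\nu_j\ell_j=\pi/2$ for $j<N$, and for $j=N$ if $B_N\neq1$. This settles the first case.

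If $B_N=1$, then $E_0>E_N=0$ and $u\equiv\i$ on the last layer. So $\k x_N$ is a quasi-eigenvalue of the structure $B(x_N\,\cdot)$, which is determined by $N$ and $B_0$.
\end{proof}

In the rest of this section and in Section \ref{s uniq}, for a normal extremal we multiply $y$ by $H^{-1/2}$. Then $E_j=e_j+\i$ with pairwise distinct real $e_j$, and for $1\le j\le N$
\begin{equation}\label{e u}
y_j^2=\frac{e_j-e_{j-1}}{B_j-B_{j-1}},\qquad u_j^2=\frac{e_j+\i}{y_j^2}-B_j,\qquad
\frac{E_j}{E_{j-1}}=\frac{B_j+u_j^2}{B_{j-1}+u_j^2}.
\end{equation}
Since $e_0=\cot\omega$, and $B_0$ determines the sign of $\sin\omega$, it follows from (\ref{e det}) that
\begin{equation}\label{e det2}
\text{a normal extremal structure is determined by }\k,\ e_0,\ B_0 .
\end{equation}
With $\vt_j=\k\ell_j$, formula (\ref{e exp}) gives
\begin{equation}\label{e X}
e^{2\i\nu_j\vt_j}=\frac{(\nu_j+\i u_{j+1})(\nu_j-\i u_j)}{(\nu_j-\i u_{j+1})(\nu_j+\i u_j)}\qquad(0\le j\le N),
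\end{equation}
and the same formula holds with $\bar\vt_j,\bar u_j,\bar u_{j+1}$ in place of $\vt_j,u_j,u_{j+1}$.

\section{Proof of Theorem \ref{t uniq}: transcendence and uniqueness}\label{s uniq}

We need two known theorems.

\emph{Ax's theorem} \cite{Ax}. If $d\ge1$ germs $f_1,\dots,f_d$ of holomorphic functions of one variable are $\Q$-linearly independent modulo constants, then the field $\C(f_1,\dots,f_d,e^{f_1},\dots,e^{f_d})$ has transcendence degree at least $d+1$ over $\C$.

\emph{Analytic cell decomposition} \cite{DM}. The structure $\R_{\mathrm{an},\exp}$ is o-minimal. Each set definable in it is a finite union of real-analytic cells, and each definable function of one variable is real-analytic off a finite set.

\subsection{Arcs of normal extremals}

An \emph{arc} is a real-analytic family $t\mapsto(\k,\ell_0,\dots,\ell_N)$ of extremal structures with fixed $N\ge1$ and $B_0$. Along an arc the $u_j$ are analytic in $t$. The phase $\omega$ is analytic too, since $\arg y_1^2$ is fixed. Along an arc of normal extremals the $e_j$ are therefore analytic as well.

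For such an arc, let $D$ be a derivation over $\C$ defined on a field of germs that contains the $u_j$. Put
\[
\Theta_j(D)=\frac{Du_{j+1}}{B_j+u_{j+1}^2}-\frac{Du_j}{B_j+u_j^2},\qquad 0\le j\le N ,
\]
and define $\overline\Theta_j(D)$ by the same formula with $\bar u$ in place of $u$. By (\ref{e X}), $2\i\nu_j\Theta_j(D)$ is the logarithmic derivative of $e^{2\i\nu_j\vt_j}$. In particular, $\Theta_j(\partial_t)=\partial_t\vt_j$. For a general $D$, however, $\Theta_j(D)$ need not equal $D\vt_j$. Since $u_0$ and $u_{N+1}$ are constant, the last formula in (\ref{e u}) makes the following sums telescope:
\begin{equation}\label{e tel}
\sum_jE_j\Theta_j(D)=0,\qquad \sum_j\bar E_j\overline\Theta_j(D)=0 .
\end{equation}
Taking $D=\partial_t$ and using $\sum\ell_j=1$, we get
\begin{equation}\label{e slope}
\frac{\partial_t\k}{\k}\sum_jE_j\ell_j=-\sum_je_j\,\partial_t\ell_j\in\R,\qquad \im\sum_jE_j\ell_j=1 .
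\end{equation}

\begin{prop}\label{p Ax}
\begin{itemize}
\item[(a)] An arc of normal extremals with constant $\k$ is constant.
\item[(b)] Two arcs of normal extremals with the same nonconstant function $\k(t)$ coincide.
\end{itemize}
\end{prop}

\begin{proof}
We treat both statements together, assuming in case (a) that the arc is not constant. In case (b), tildes mark the quantities of the second arc, and (\ref{e slope}) gives
\begin{equation}\label{e same}
\sum E_j\ell_j=\sum\wt E_j\wt\ell_j\neq0 .
\end{equation}
Let $J$ index the layers of the single arc in case (a), and of both arcs in case (b). Regard $\vt$, $e$, $\Theta(D)$ as vectors indexed by $J$. Define a linear form by $\Sigma(v)=\sum v_j$ in case (a), and $\Sigma(v)=\sum v_j-\sum\wt v_j$ in case (b). In both cases $\Sigma(\vt)$ is constant.

\emph{Step 1. A large space of derivations.}
Fix $t_0$. Let $\F$ be the field of germs at $t_0$ generated over $\C$ by all the $\vt_j,\bar\vt_j,e_j,u_j,\bar u_j$. It contains $\k$, $\tau=\bar\k/\k$, the widths $\ell_j$, and the exponentials (\ref{e X}) with their barred versions. By (\ref{e u}), $\F$ is algebraic over $\C(\vt,\bar\vt,e)$.

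Consider all pairs of integer vectors $(r,r')$ such that $\sum_{j\in J}\nu_j(r_j\vt_j+r'_j\bar\vt_j)$ is constant. Let $\LL\subset\R^J\times\R^J$ be defined by the corresponding equations $\sum\nu_j(r_jv_j+r_j'v_j')=0$. Then $\dim\LL\ge1$ is the dimension of the $\Q$-span of the functions $2\i\nu_j\vt_j$, $2\i\nu_j\bar\vt_j$ modulo constants. By Ax's theorem, the $\F$-space $\DD$ of derivations of $\F$ over $\C$ satisfies
\[
\dim\DD\ge\dim\LL+1 .
\]

Complex conjugation shows that $\LL$ is invariant under $(v,v')\mapsto(v',v)$. Let $\LL_0=\{v:(v,0)\in\LL\}$, and let $\LL_1$ be the projection of $\LL$ to the second factor. Then $\dim\LL=\dim\LL_0+\dim\LL_1$. We keep the same letters for the $\F$-spans of these spaces. Each integer relation above also gives a multiplicative relation between the exponentials. Applying $D\in\DD$ to both relations, we obtain
\begin{equation}\label{e inL}
(D\vt,D\bar\vt)\in\LL,\qquad \bigl(\Theta(D),\overline\Theta(D)\bigr)\in\LL .
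\end{equation}

\emph{Step 2. A distinguished derivation.}
Let
\[
\DD_0=\{D\in\DD:\ D\tau=0,\ D\vt=0,\ \overline\Theta(D)=0\}.
\]
We count these conditions. If $D\tau=0$, then $\LL$ contains $(D\vt,\tau D\vt)$, hence $(\tau D\vt,D\vt)$, and hence $((1-\tau^2)D\vt,0)$. Since $\alpha\beta\ne0$, we have $\tau^2\ne1$. So $D\vt\in\LL_0\cap\ker\Sigma$.

In case (a), the condition $D\tau=0$ is void, and $\overline\Theta(D)\in\LL_1$.

In case (b), $D\tau=0$ is at most one condition, but $\overline\Theta(D)$ lies in a hyperplane of $\LL_1$. Indeed, by (\ref{e tel}) it is annihilated by the form $v\mapsto\sum\bar E_jv_j$, where the sum runs over the first arc. If this form vanished on all real $v\in\LL_1$, so would its imaginary part $-\sum v_j$. This is impossible, because $\partial_t\bar\vt$ takes values in the complexification of $\LL_1$ and $\sum\partial_t\bar\vt_j=\partial_t\bar\k\not\equiv0$.

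In both cases, therefore,
\begin{equation}\label{e count}
\dim\DD_0\ge1+\dim\LL_0-\dim(\LL_0\cap\ker\Sigma).
\end{equation}

On the other hand, let $D\in\DD_0$. Then $D$ annihilates $\k$, $\bar\vt$ and all the widths. Induction on $j$, starting from $u_0=0$, gives $D\bar u_j=0$. By (\ref{e u}), $D$ annihilates the quotients $\bar E_j/\bar E_{j-1}$. Thus $De_j=\lambda(e_j-\i)$ with one $\lambda\in\F$ for all layers of an arc. In case (b), applying $D$ to the complex conjugate of (\ref{e same}) shows that the two arcs have the same $\lambda$. So $D$ is determined by $\lambda$, and $\dim\DD_0\le1$.

Comparing with (\ref{e count}), we conclude that $\LL_0\subset\ker\Sigma$, and that there is $D\in\DD_0$ with
\[
De_j=e_j-\i\qquad\text{for all }j\in J .
\]
By (\ref{e inL}), $\Theta(D)\in\LL_0$. Hence $\Sigma(\Theta(D))=0$.

\emph{Step 3. An identity for algebraic functions.}
Formulas (\ref{e u}) define the $u_j$ as holomorphic functions of a complex vector $e$ near $e(t_0)$. On rational expressions in $e$ and the $u_j$, the derivation $D$ acts as the vector field $\sum(e_j-\i)\partial_{e_j}$. The expression $\Sigma(\Theta(D))$ vanishes in $\F$, and so do all its iterated $D$-derivatives. Consequently, as a holomorphic function of $e$, it vanishes on the integral curve $s\mapsto\i+s(e(t_0)-\i)$ for $s$ near $1$.

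From now on $e_j$ and $y_j^2$ denote the values at $t_0$. Put $\zeta=2\i/s-\i$. On the integral curve, $u_j$ becomes the function $u_j(\zeta)$ given by
\[
u_j(\zeta)^2=\frac{e_j+\zeta}{y_j^2}-B_j,\qquad\im u_j(\zeta)>0 .
\]
It is holomorphic in $\C_+$, where its square is never real. The sum $\sum_j\Theta_j(D)$ over one arc becomes $s\,\frac{d\zeta}{ds}\,\Phi(\zeta)$, where
\[
\Phi(\zeta)=\sum_{j=1}^N\frac1{2u_j(\zeta)}\Bigl(\frac1{e_{j-1}+\zeta}-\frac1{e_j+\zeta}\Bigr).
\]
Thus $\Phi\equiv0$ in $\C_+$ in case (a), and $\Phi\equiv\wt\Phi$ in case (b).

Let $\zeta\to-e_j$ from $\C_+$. Then $u_j(\zeta)\to\i\nu_j$ if $j\ge1$, and $u_{j+1}(\zeta)\to\i\nu_j$ if $j<N$. So the poles at $-e_j$ cancel for $0<j<N$. All other real singularities of the terms of $\Phi$ are inverse square roots. Hence, for real $\xi$,
\[
\lim_{\zeta\to-\xi}2\i(\zeta+\xi)\Phi(\zeta)=
\begin{cases}1/\nu_0,&\xi=e_0,\\-1/\nu_N,&\xi=e_N,\\0&\text{otherwise.}\end{cases}
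\]
In case (a) this is a contradiction. In case (b) it gives $e_0=\wt e_0$ and $B_0=\wt B_0$. By (\ref{e det2}), the two structures coincide at the arbitrary point $t_0$.
\end{proof}

\subsection{Completion of the proof}

For $0<\alpha\le A$, Lemma \ref{l basic}(i) leaves finitely many choices of $(N,B_0)$. For each choice, the set of all extremal $(\alpha,\beta,\ell_0,\dots,\ell_N)$ is definable in $\R_{\mathrm{an},\exp}$. Indeed, the mode is given by explicit formulas in which the sines and cosines have real arguments bounded by $n_2A$.

Suppose that some $\k$ has infinitely many extremal structures. By (\ref{e det}), at most two of them are abnormal. Cell decomposition then yields a nonconstant arc of normal extremals with constant $\k$, contrary to Proposition \ref{p Ax}(a).

Suppose that infinitely many $\k$ in the strip have two extremal structures. Cell decomposition yields two analytic families with the same nonconstant $\k(t)$ and with $B(t)\ne\wt B(t)$ for all $t$. A fixed structure has a discrete set of quasi-eigenvalues, so $N,\wt N\ge1$. After shrinking the interval, each arc is either normal throughout or abnormal throughout. There are three cases.
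\begin{itemize}
\item Both arcs are normal. This contradicts Proposition \ref{p Ax}(b).
\item Both are abnormal. By Lemma \ref{l basic}(ii), $B_N=\wt B_{\wt N}=1$, and $\omega=\wt\omega=0$. This contradicts (\ref{e det}).
\item Exactly one is abnormal. By Lemma \ref{l basic}(ii), $\arg\k$ is constant. Then $\partial_t\k/\k$ is real and not identically zero, contrary to (\ref{e slope}) for the other arc.
\end{itemize}
This proves (i), and (ii) follows because optimal structures are extremal. Finally, $\I(\alpha)$ is the least $\beta$ for which $\alpha+\i\beta$ has an extremal structure. So $\I$ and the switch points of the unique optimal structure are definable functions on $(0,A]\setminus\Nu$, which gives (iii). \qed

\section{Proof of Theorem \ref{t high}: competing branches at high frequencies}\label{s high}

We rescale $x$ by the factor $\alpha$. Then (\ref{e sys}) is posed on $[0,\alpha]$ with $\k=1+\i\ep$, where $\ep=\beta/\alpha$, and we have to minimize $\ep$. The normalization $H=1$ is no longer used.

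\subsection{The return map}

A switch from $b_2$ to $b_1$ will be called a \emph{descent}. At a descent write
\[
u=h+\i\mu,\qquad \eta=\ep/\mu,\qquad\delta=\ep\mu ,
\]
so that $H=2h\mu y^2=2h\im z\bar y$ there. Place the descent at $x=0$, normalize $y(0)=1$, and write $y=U+\i\mu V$, $z=Z+\i\mu W$ with real $U,V,Z,W$. Then
\[
U'=-Z+\delta W,\quad Z'=B(U-\delta V),\quad V'=-W-\eta Z,\quad W'=B(V+\eta U),
\]
and $(U,Z,V,W)=(1,h,0,1)$ at $x=0$. The next switch is at the first zero of $U$, and the next descent is at the following zero of $V$. A subscript $+$ marks values at that descent, and $x_+$ is its position.

Let $\delta=0$, and let either $\eta=0$, or $h,\eta>0$. Then $U'V-UV'$ equals $1+\eta h>0$ at $x=0$ and has derivative $2\eta BU^2\ge0$. So the zeros of $U$ and $V$ are simple and alternate. Therefore the return map is real-analytic in $(h,\eta,\delta)$ near every such point.

For $\delta=0$, the two layers have widths $w_1(h)$ and $w_2(h_+)$, and $BU^2+Z^2\equiv b_1+h^2$ on both. Conservation of $H$ and the identity $(UW-VZ)'=\eta(BU^2+Z^2)$ give
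\begin{equation}\label{e ret0}
\begin{gathered}
U_+^2=\frac{b_1+h^2}{b_2+h_+^2},\qquad Z_+W_+=h,\\
U_+W_+=1+\eta(b_1+h^2)\bigl(w_1(h)+w_2(h_+)\bigr).
\end{gathered}
\end{equation}
Moreover, $h_+=Z_+/U_+$ and $\mu_+/\mu=W_+/U_+$. In particular, for bounded $h$ and small $\eta,\delta$,
\begin{equation}\label{e ret}
h_+=h+f_1,\qquad \log(\mu_+/\mu)=g(h)+f_2,\qquad x_+=L(h)+f_3 ,
\end{equation}
where the $f_i(h,\eta,\delta)$ are analytic and vanish for $\eta=\delta=0$. Since $\eta_+/\eta=\delta/\delta_+=\mu/\mu_+$, the return map has an analytic inverse in this region.

For $\eta=\delta=0$ and $h=h_*$ the resulting structure is $B_*$. Over one period $U^2$ and $Z^2$ are multiplied by $e^{-g(h_*)}=e^{-2h_*L_*}$. So $R$ is periodic.

\subsection{The left end}

By (\ref{e E}), $H>0$ exactly when $\omega\in(0,\pi)$. In this case the first layer consists of $b_2$ and has width $\phi/n_2$, where $\phi\in(0,\pi/2)$ is given by
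\begin{equation}\label{e first}
\tan(\omega/2)=\tan\phi\,\tanh(\ep\phi).
\end{equation}
At the end of this layer, $u=n_2\tan((1+\i\ep)\phi)$. Number the descents $0,1,2,\dots$. Denote their positions by $X_k$ and their data by $h_k,\mu_k,\eta_k,\delta_k$. The initial data are analytic in $(\phi,\ep)$, and for $\ep=0$ they become
\[
h_0=n_2\tan\phi,\qquad\eta_0=\frac{\cos^2\phi}{n_2\phi},\qquad\delta_0=0 .
\]
We call the orbit of this point under the return map the \emph{limit orbit}.

\begin{lem}\label{l left}
On the limit orbit, $h_k$ converges to an analytic function $h_\infty(\phi)>0$. The equation $h_\infty(\phi)=h_*$ has exactly one root $\phi_*\in(0,\pi/2)$, and $h_\infty'(\phi_*)\ne0$.
\end{lem}

\begin{proof}
Put $b=b_1/b_2$, $p_k=n_2/h_k$, $\rho_k=\eta_k(b_1+h_k^2)/h_k$, and
\[
G(p)=\log\frac{1+p^2}{1+bp^2},\qquad l_1(p)=\frac{\arctan(\sqrt b\,p)}{\sqrt b},\qquad l_2(p)=\pi-\arctan p ,
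\]
with $l=l_1+l_2$. Then (\ref{e ret0}) takes the form
\begin{equation}\label{e rec}
p_{k+1}=p_k+\rho_k\Lambda_k,\quad\Lambda_k=l_1(p_k)+l_2(p_{k+1}),\quad\rho_{k+1}=\rho_ke^{-G(p_{k+1})},
\end{equation}
with $p_0=\cot\phi$ and $\rho_0=e^{-G(p_0)}p_0/\phi$. The functions $G$ and $l$ increase, and $l'=pG'/2$. Also
\[
\pi/2+\arctan p_k\le\Lambda_k\le l(p)\qquad\text{for }p_k\le p\le p_{k+1}.
\]
So $\rho_k\to0$ geometrically, and $p_k$ increases to a finite limit $p_\infty$. By (\ref{e ret}), the convergence persists, uniformly and geometrically, for complex $\phi$ near any real value. Hence $p_\infty$ is analytic.

Since $p_0\ge\rho_0\phi$ and $\phi+\arctan p_0=\pi/2$, we have
\begin{equation}\label{e rho0}
\rho_0\le p_1/\pi .
\end{equation}
Let $p_*=n_2/h_*$, $l_*=l(p_*)$ and $\gamma=G(p_*)$, so that $\gamma=2l_*/p_*$.

\emph{Step 1. We have $p_*>4$, $\gamma<3$ and $\pi\le l_*<2\pi$.}
As $(pG-2l)'=G$ and $l(0)=\pi$, we get $\int_0^{p_*}G=2\pi$. But $\int_0^4G\le\int_0^4\log(1+p^2)\,dp<6$. So $p_*>4$, $l_2(p_*)<1.82$, and $\gamma\le2(p_*+1.82)/p_*<3$.

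Next, write $l_1,l_2$ for the values at $p_*$, and let $\theta=\arctan(\sqrt b\,p_*)$. Then
\[
\log\frac{l_1\sin\theta}{\theta}=\log\frac{p_*}{\sqrt{1+bp_*^2}}<\frac\gamma2=\Bigl(1+\frac{l_2}{l_1}\Bigr)\theta\cot\theta .
\]
Comparison of Taylor coefficients gives $\log(\theta/\sin\theta)\le1-\theta\cot\theta$. It follows that $l_1(\log l_1-1)<l_2<1.82$. Hence $l_1<4.3$ and $l_*<2\pi$.

\emph{Step 2. If $p_1\le5/2$, then $p_\infty<p_*$.}
Assume that $p_1\le5/2$ and $p_\infty\ge p_*$. By (\ref{e rho0}),
\[
\rho_1\le\frac1\pi\Bigl(bp_1+(1-b)\frac{p_1}{1+p_1^2}\Bigr)\le\frac{1+4b}{2\pi}.
\]
By (\ref{e rec}), $\rho_k-\rho_{k+1}\ge\int_{p_k}^{p_{k+1}}(1-e^{-G})\,l^{-1}dp$, where $1-e^{-G}=(1-b)p^2/(1+p^2)$. Summing over $k\ge1$, we obtain
\[
\rho_1\ge\frac{25}{29}(1-b)\frac{p_*-5/2}{l_*}.
\]
Since $b<e^{-\gamma}$, the two bounds imply
\[
\frac{100\pi}{29}\Bigl(1-\frac5{2p_*}\Bigr)\le\gamma+\frac{5\gamma}{e^\gamma-1}.
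\]
The right side is convex in $\gamma$. It is at most $5$ on $(0,1]$, and less than $4$ on $[1,3]$. The left side exceeds $4$, because $p_*>4$. For $\gamma\le1$ it exceeds $6$, because then $p_*\ge2\pi$. This is a contradiction.

\emph{Step 3. If $p_\infty=p_*$, then $dp_\infty/dp_0>0$.}
Let a dot denote $d/dp_0$. Put
\[
\xi_k=\frac{\rho_k}{1+bp_k^2},\qquad P_k=(1+\xi_k)\dot p_k,\qquad r_k=\frac{\dot\rho_k}{\rho_k},
\]
and note that $\xi_k=\rho_{k-1}/(1+p_k^2)$ for $k\ge1$. Differentiating (\ref{e rec}), we get
\[
P_{k+1}=P_k+r_k(p_{k+1}-p_k),\qquad r_{k+1}=r_k-G'(p_{k+1})\dot p_{k+1}.
\]
Here $P_0>0$, and $r_0>0$ because $\rho_0=(1+bp_0^2)\sin(2\phi)/(2\phi)$.

If all $r_k$ are positive, then $P_k$ increases, and we are done. Otherwise let $j\ge1$ be the first index with $r_j\le0$. As long as $P_j,\dots,P_{n-1}$ are positive, they do not exceed $P_j$, and
\[
P_n\ge P_j-\sum_{k=j}^{n-1}G'(p_k)\dot p_k(p_n-p_k)\ge P_j(1-S),\qquad S=\sum_{k\ge1}G'(p_k)(p_*-p_k).
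\]
So it suffices to show that $S<1$. We have
\[
p_*-p_k\le\frac{l_*\rho_k}{1-e^{-G(p_k)}},\qquad G'(p)=\frac{2(1-e^{-G(p)})}{p(1+bp^2)} .
\]
Hence the $k$-th term of $S$ is at most $4\pi\rho_{k-1}/(p_k(1+p_k^2))$. By Step 2, $p_1>5/2$. For $k=1$ we use (\ref{e rho0}). For $k\ge2$ we use $\rho_{k-1}=(p_k-p_{k-1})/\Lambda_{k-1}$ and $\Lambda_{k-1}>3\pi/4$. This gives
\[
S\le\frac4{1+p_1^2}+\frac{16}3\int_{5/2}^\infty\frac{dp}{p^3}<\frac{16}{29}+\frac{32}{75}<1 .
\]

Finally, $p_1\to0$ as $p_0\to0$, so Step 2 gives $p_\infty<p_*$ for small $p_0$. For $p_0\ge p_*$ we have $p_\infty>p_*$. Thus a root exists, and by Step 3 it is unique and simple.
\end{proof}

\begin{lem}\label{l pass}
Let $\phi^\circ\in(0,\pi/2)$. There are a complex disc $\Omega$ centered at $\phi^\circ$, a number $q\in(0,1)$, and holomorphic functions $a,c$ on $\Omega$, real for real $\phi$, with the following property. Fix $M>0$. If $k$ is large, $\phi\in\Omega$ is real, $0<m<M$, and
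\begin{equation}\label{e eps}
\ep=m\exp\bigl(a(\phi)-kg(h_\infty(\phi))\bigr),
\end{equation}
then
\[
h_k=h_\infty(\phi)+O(q^k),\qquad\mu_k=m+O(q^k),\qquad X_k=kL(h_\infty(\phi))+c(\phi)+O(q^k).
\]
The remainders extend holomorphically to $\Omega\times\{|m|<M\}$ with the same bounds.
\end{lem}

\begin{proof}
Mark the limit orbit by a superscript $0$. Summing (\ref{e ret}) along it, we obtain, for a small disc $\Omega$ and some $q_0<1$,
\begin{gather*}
h_j^0=h_\infty+O(q_0^j),\qquad X_j^0=jL(h_\infty)+c+O(q_0^j),\\
\log\eta_j^0=a-jg(h_\infty)+O(q_0^j),\qquad |e^{-g(h_\infty)}|\le q_0 .
\end{gather*}
This defines $a$ and $c$.

For the orbit with parameter (\ref{e eps}) and $j\le k$, let
\[
\Delta_j=|h_j-h_j^0|+\theta\,|\log(\eta_j/\eta_j^0)|,
\]
where $\theta>0$ is small. Then $\Delta_0=O(q_0^k)$. While $\Delta_j$ stays small, we have $\eta_j=O(q_0^j)$ and $\delta_j=\ep^2/\eta_j=O(q_0^k)$. Since $f_i(h,0,0)=0$, the return map gives
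\[
\Delta_{j+1}\le(1+C\theta+C_\theta q_0^j)\Delta_j+C'q_0^k ,
\]
with $C$ independent of $\theta$ and $M$. Choose $\theta$ and $q$ so that $(1+C\theta)q_0<q<1$. By induction, $\Delta_j=O(q^k/k)$ for all $j\le k$. The three formulas follow, since $\mu_k=\ep/\eta_k$ and $X_k$ is a sum of $k+1$ lengths. The argument is the same for complex $\phi$ and $m$.
\end{proof}

\subsection{The right end}

Let $\psi=\arg y^2(\alpha)$, with $\sin\psi\ne0$. Solve (\ref{e sys}), (\ref{e sw}) backwards from the right end to the nearest descent. Let $\mathsf d(\psi,\ep)$ be the distance to it, and let $u=\mathsf h(\psi,\ep)+\i\,\mathsf m(\psi,\ep)$ there. These functions are analytic near $\ep=0$. For $\ep=0$ the quantity $\im z\bar y$ is constant, so (\ref{e E}) gives
\begin{equation}\label{e hpsi}
\mathsf h(\psi,0)=\tfrac12(B_N-1)\sin\psi ,
\end{equation}
where $B_N=b_2$ if $\sin\psi>0$, and $B_N=b_1$ if $\sin\psi<0$.

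\begin{lem}\label{l right}
The roots $\psi$ of $\mathsf h(\psi,0)=h_*$ correspond, by $d=\mathsf d(\psi,0)$, to the critical points $d\in(0,L_*)$ of $R$, and $R(d)=\mathsf m(\psi,0)e^{2h_*d}$. The function $R$ has no local minimum at a switch point, and at most one in each of the two layers of a period. Each local minimum is nondegenerate, and at it
\[
(B_N-1)\sin\psi>0,\qquad(B_N-1)\cos\psi>0 .
\]
In particular, $\partial_\psi\mathsf h(\psi,0)\neq0$ there. A local minimum in the $b_2$-layer requires $b_2>1$, and one in the $b_1$-layer requires $b_1<1$.
\end{lem}

\begin{proof}
For $\eta=\delta=0$ and $h=h_*$, we have $UW-VZ=1$ and $B_*UV+ZW=h_*$. Put $Q=UV+ZW$. The condition $z=\i y$ at a point $d$ is equivalent to $Q(d)=0$ together with $\mu=(U^2+Z^2)(d)$, and then $y(d)=(U-\i Z)(d)$. The two conservation laws give
\[
R'=2e^{2h_*x}(B_*U^2+Z^2)\,Q .
\]
This proves the first statement.

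At switch points $Q=h_*>0$, so $R$ has no minimum there. On a layer, $Q=h_*-(B_*-1)UV$ is a constant plus a sinusoid, so it changes sign only at simple zeros. At a local minimum, therefore,
\[
0<Q'=(B_*-1)(UW+VZ)=(B_*-1)\cos\psi .
\]
Together with $(B_*-1)\sin\psi=2h_*$, this determines $\psi$ for each of the two materials. The remaining claims follow from (\ref{e hpsi}).
\end{proof}

\subsection{Branches and localization of optimal structures}

Put $\Gamma(h)=2h_*L(h)-g(h)$. Then $\Gamma(h_*)=0$ and $\Gamma'=2(h_*-h)L'$. So $\Gamma>0$ for $h\ne h_*$. If an extremal is as in Lemma \ref{l pass} and its last descent has number $k$, then $\alpha=X_k+\mathsf d$, and
\begin{equation}\label{e value}
\log\ep+2h_*\alpha=k\Gamma(h_\infty(\phi))+a(\phi)+2h_*c(\phi)+\log m+2h_*\mathsf d+O(q^k).
\end{equation}
Define $C_*=\exp(a(\phi_*)+2h_*c(\phi_*))\min R$.

Fix a point of global minimum of $R$, and let $\psi_*$ be the corresponding phase. A solution started at the left end and one started at the right end join into an extremal exactly when
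\[
h_k=\mathsf h(\psi,\ep),\qquad\mu_k=\mathsf m(\psi,\ep).
\]
With the substitution (\ref{e eps}), this is a holomorphic $O(q^k)$-perturbation of the system $h_\infty(\phi)=\mathsf h(\psi,0)$, $m=\mathsf m(\psi,0)$. By Lemma \ref{l left}, for large $k$ and $\psi$ near $\psi_*$, it has exactly one solution $(\phi,m)$ in a fixed neighborhood of $(\phi_*,\mathsf m(\psi_*,0))$.

We call the resulting family of extremals the $k$-th \emph{branch} associated with $\psi_*$. Its structures have $2k+\iota$ switch points, where $\iota=1$ if $B_N=b_1$, and $\iota=2$ if $B_N=b_2$.

By Lemma \ref{l right}, we can parametrize the branch by $\lambda=L(\mathsf h(\psi,0))-L_*$. Then
\begin{equation}\label{e branch}
\begin{aligned}
\alpha&=k(L_*+\lambda)+c_1(\lambda)+O(q^k),\\
\log\ep+2h_*\alpha&=k\Gamma_1(\lambda)+a_1(\lambda)+O(q^k),
\end{aligned}
\end{equation}
where all terms are holomorphic for small $\lambda$, and
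\[
a_1(0)=\log C_*,\qquad\Gamma_1(\lambda)=\gamma_1\lambda^2+O(\lambda^3),\qquad\gamma_1=-1/L'(h_*)>0 .
\]
So on the branch, $\log\ep+2h_*\alpha$ is an analytic function $F_k(\alpha)$. For bounded $\alpha-kL_*$, we have $\lambda=(\alpha-kL_*-c_1(0))/k+O(k^{-2})$, and hence
\begin{equation}\label{e parab}
F_k(\alpha)=\log C_*+\frac{L_*}{\alpha}\,\Pi(\alpha-kL_*)+O(\alpha^{-2}).
\end{equation}
Here $\Pi$ is a quadratic polynomial with leading coefficient $\gamma_1$. By Cauchy's estimates, the derivative of the remainder is also $O(\alpha^{-2})$.

Taking $k=\lfloor\alpha/L_*\rfloor$, we see that every large $\alpha$ has an optimal structure, and that optimal structures satisfy
\begin{equation}\label{e trial}
\log\ep+2h_*\alpha\le\log C_*+O(1/\alpha).
\end{equation}

\begin{lem}\label{l loc}
For large $\alpha$, every optimal structure lies on a branch associated with a global minimum of $R$, and $\alpha-kL_*=O(1)$.
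\end{lem}

\begin{proof}
Take any sequence of optimal structures with $\alpha\to\infty$; we pass to subsequences freely. By (\ref{e trial}), $\ep\to0$. Let $k$ be the number of the last descent. By Lemma \ref{l basic}(i), the layers have bounded widths, so $k\to\infty$ and $\alpha-X_k=O(1)$. By (\ref{e flux}), $\im z\bar y=(1+O(\ep))|y(\alpha)|^2$ on $[X_k,\alpha]$. Consequently,
\[
\mu_k\asymp1,\qquad h_k=\tfrac12(B_N-1)\sin\psi+O(\ep).
\]

\emph{Step 1. The interior.}
Fix a small $\eta^\circ>0$. Apply the inverse of (\ref{e ret}), starting from the last descent, as long as $\eta_j\le\eta^\circ$. In this process $\mu_j$ decreases geometrically, $\eta_j$ increases geometrically, $\delta_j=O(\eta_j)$, and $h_j=h_k+O(\eta_j)$. On each period so traversed $\im z\bar y>0$, so the left end, where $z=0$, is not reached. The process stops at a descent $j_0$ with $\eta_{j_0}\asymp1$. Summing (\ref{e ret}) gives
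\[
\log\ep+2h_*\alpha=2h_*X_{j_0}+(k-j_0)\Gamma(h_k)+O(1).
\]
By (\ref{e trial}), both terms on the right are bounded. Hence $X_{j_0}=O(1)$ and $h_k\to h_*$. In particular, $\psi$ tends to a root $\psi_\infty$ of $\mathsf h(\psi,0)=h_*$.

\emph{Step 2. The left end.}
Normalize $|y(0)|=1$. At $X_{j_0}$ we have $|y|^2+|z|^2\asymp1$, $\mu_{j_0}\asymp\ep$, and $h_{j_0}\asymp1$, since $\eta^\circ$ is small. So $H\asymp\ep$ is positive, and $\re E>0$ on the adjacent layers. By (\ref{e E}), $\re E_0>0$, and therefore $\omega\asymp\ep$. Now (\ref{e first}) gives $\phi\tan\phi\asymp1$. Thus $\phi\to\phi^\circ\in(0,\pi/2)$.

Define $m_j=\ep\exp(jg(h_\infty(\phi))-a(\phi))$. We claim that $m_k$ is bounded. Otherwise, for any fixed $M$ there are indices $j\le k$, $j\to\infty$, with $M/C\le m_j<M$, where $C$ does not depend on $M$. Lemma \ref{l pass} then gives $j>j_0$ and $\mu_j\ge M/(2C)$. For large $M$ this contradicts $\mu_j\le\mu_k=O(1)$.

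So Lemma \ref{l pass} applies with $m=m_k$. It yields $h_\infty(\phi^\circ)=h_*$, and Lemma \ref{l left} gives $\phi^\circ=\phi_*$.

\emph{Step 3. The right end.}
Compare (\ref{e value}) with (\ref{e trial}), using $\Gamma\ge0$ and Lemma \ref{l right}. We get $R(\mathsf d(\psi_\infty,0))\le\min R$. So $\psi_\infty$ corresponds to a global minimum, and the structure lies on the $k$-th branch, with $\lambda\to0$.

Finally, compare it with the branch of number $\lfloor\alpha/L_*\rfloor$ associated with the same minimum. By (\ref{e branch}), $k\lambda^2\le C|\lambda|+C/k$. Hence $\lambda=O(1/k)$ and $\alpha-kL_*=O(1)$.
\end{proof}

\subsection{Completion of the proof}

By Lemma \ref{l loc}, the optimal structures for large $\alpha$ are exactly those that minimize $F_k(\alpha)$ over all branches with $\alpha-kL_*$ bounded.

First consider the branches associated with one minimum of $R$. Let $s_0$ be the vertex of the parabola $\Pi$, and put $c_*=s_0+L_*/2$. By (\ref{e parab}), a minimizing $k$ satisfies
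\[
|\alpha-kL_*-s_0|\le L_*/2+O(1/\alpha).
\]
Moreover,
\[
F_k(\alpha)-F_{k+1}(\alpha)=\frac{2\gamma_1L_*^2}{\alpha}\,(\alpha-kL_*-c_*)+O(\alpha^{-2}),
\]
and this formula may be differentiated. So the difference has exactly one zero in the relevant range, namely $\alpha_k=kL_*+c_*+O(1/k)$. On $(\alpha_{k-1},\alpha_k)$ the only minimizing index is $k$. At $\alpha_k$ the minimizing indices are $k$ and $k+1$. This proves (ii).

In general $R$ has at most two global minima per period, so there are at most four optimal structures. The number of switch points and the formula for $\I=\alpha\ep$ follow from Lemma \ref{l loc} and (\ref{e parab}).

Since the $F_k$ are continuous, the set of large $\alpha$ having an optimal structure with exactly $N$ switch points is closed. These sets form a locally finite cover and have uniformly bounded diameters. On an interval that misses $\Nu$ they are disjoint, so such an interval lies in one of them. This proves (i).

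To prove (iii), consider the pairs $(b_1,b_2)/\sigma^2$, $\sigma>0$. Up to a dilation of $x$, the function $R$ becomes $e^{2h_*x}(U^2+Z^2/\sigma^2)$. Let $R_j(\sigma)$ be its minimum over the closed layer of the $j$-th material. By Lemma \ref{l right}, $R_2<R_1$ when $b_1/\sigma^2\ge1$, and $R_1<R_2$ when $b_2/\sigma^2\le1$. So a balanced value of $\sigma$ exists, and every balanced value satisfies $b_1/\sigma^2<1<b_2/\sigma^2$.

At a balanced value both minima are interior and nondegenerate. If $\psi_j$ is the phase corresponding to $R_j$, then
\[
\sigma\,\partial_\sigma\log R_j=\cos\psi_j-1,\qquad\cos\psi_1<0<\cos\psi_2 .
\]
Thus $R_2/R_1$ crosses the level $1$ upwards at every balanced value. So there is only one such value, $\sigma_*$.

For $\sigma$ near $\sigma_*$ the two nondegenerate minima persist, and their branches depend analytically on $\sigma$. The proof of Lemma \ref{l loc} applies also to sequences along which $\sigma\to\sigma_*$. Hence there is $\varrho>0$ such that, for $|\sigma-\sigma_*|\le\varrho$ and uniformly large $\alpha$, all optimal structures lie on these branches and have $N=2\alpha/L_*+O(1)$ switch points.

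In the coordinates $(\sigma,\alpha/L_*)$ take the rectangle $[\sigma_*-\varrho,\sigma_*+\varrho]\times[T,2T]$, with $T$ large. Cover it by the finitely many closed sets on which some optimal structure has exactly $N$ switch points. None of these sets meets both horizontal sides. None meets both vertical sides either, because by (ii) $N$ is even on the left side and odd on the right side. By Lebesgue's covering theorem \cite{HW}, a finite closed cover of a rectangle in which no set meets two opposite sides has a point lying in three of the sets. At this point there are at least three optimal structures. Since $\varrho$ can be taken arbitrarily small, (iii) follows. \qed

\end{document}
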